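# A short proof of the Loewner–Nirenberg phenomenon for Ricci flow on a hyperbolic ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gang Li proved that the normalized Ricci flow on a geodesic ball of constant negative curvature, with suitably prescribed boundary mean curvature, exists for all time and converges in the interior to a complete hyperbolic metric. We give a short proof. Its geometric estimates use only the weak maximum principle and two integrations along a radius. It needs fewer hypotheses and gives an exponential rate of convergence.

## 1. Introduction

Let $n\ge3$ and put $p=n-1$. Let $\overline M$ be the closed geodesic ball of radius $r_0$ in $\mathbb H^n$, with interior $M$ and metric $g_{-1}=dr^2+\sinh^2 r\,g_{\mathbb S^p}$. For $m>0$ put
$$\xi(t)=1+(m-1)e^{-2pt}.$$
Given a function $\rho(t)$, consider the problem
$$
\begin{cases}
\partial_tg=-2(\operatorname{Ric}_g+pg),\qquad g(0)=m\,g_{-1}&\text{on }\overline M,\\
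H(g)=p\,\xi^{-1/2}\coth r_0+\rho,\qquad [g^T]=[g_{\mathbb S^p}]&\text{on }\partial M.
\end{cases}\tag{1}
$$
Here $H$ is the mean curvature of the boundary and $[g^T]$ is its conformal class. For $\rho\equiv0$ the solution is $\xi g_{-1}$.

A *solution* on $[0,T)$ is understood to be smooth on $M\times[0,T)$ and of parabolic class $C^3$ up to the boundary. That is, $\partial_t^i\partial_x^jg$ is continuous on $\overline M\times[0,T)$ for $2i+j\le3$.

**Theorem.** *Let $n\ge3$ and $m>0$, and let $\rho\in C^2([0,\infty))$ satisfy*
$$\rho(0)=\rho'(0)=0,\qquad \rho\not\equiv0,\qquad \rho'\ge p(1-\xi^{-1})\rho.\tag{2}$$
*Then (1) has a unique solution for all $t\ge0$. As $t\to\infty$, it converges to a smooth complete hyperbolic metric $g_\infty$ on $M$. The convergence is exponentially fast in every $C^j$ norm on every compact subset of $M$.*

### Previous results

The main theorem of Li [L2, Theorem 1.1] gives global existence and locally uniform convergence for $m\neq1$ under the following hypotheses:

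- $\rho\in C^k$ for some $k\ge2$, and $\rho^{(j)}(0)=0$ for $0\le j\le k$;
- $\rho'\ge0$ everywhere, and $\rho'>0$ on some interval $(0,t_0)$;
- if $m>1$, the inequality in (2) holds, and for small $t$ it also holds with $p$ replaced by a larger constant.

These imply (2), since for $m\le1$ we have $\xi\le1$ and so $p(1-\xi^{-1})\rho\le0\le\rho'$. The Theorem therefore contains Li's result, as well as the case $m=1$ proved in [L1, Theorem 1.2]. For complete rotationally symmetric asymptotically hyperbolic metrics, a related convergence theorem is due to Bahuaud and Woolgar [BW].

The proofs in [L1, L2], the only ones I know of, follow a common plan. A curvature pinching is obtained for small time by an asymptotic analysis at the boundary, and is propagated with the strong maximum principle. Interior bounds and convergence come from a series of contradiction arguments and the parabolic Harnack inequality. Completeness comes from the second time derivative of the volume, with separate arguments in [L2] for $m<1$ and $m>1$.

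### What is new

A rescaling removes $m$ from the problem. The steps above are then replaced as follows.

1. **Pinching.** On the boundary, the tangential curvature obeys an ordinary differential equation. It is coupled with a favourable sign to the Robin condition for the difference of the two curvatures. A first-contact argument gives the pinching for all times at once (Lemma 1).
2. **Completeness.** A Sturm comparison shows that the radius of the ball grows at least linearly (Lemma 2).
3. **Convergence.** The same comparison gives an explicit barrier, which forces the curvature to tend to $-1$ exponentially (Lemma 3).

No result of [L1, L2] is assumed, but several ideas come from those papers: the choice of pinching inequality, the boundary argument for the upper bound on $z$ in Lemma 1, the use of $a/b$ in Lemma 2(a), and formula (13). The rescaling appears for $n=2$ in the appendix of [L2]. The warped product calculus is standard [AK]. Lemma 3 is in the spirit of the localization arguments of Perelman [P, §8] and Chen [C].

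### General results used

Besides linear parabolic estimates in §5, we use three general facts about Ricci flow. They apply to (1) because $e^{2pt}g(t)$ is a Ricci flow in the time variable $(e^{2pt}-1)/(2p)$.

**(U)** [G, Theorem 1.3]. A $C^3$ Ricci flow on a compact manifold with boundary is determined by its initial metric and by the mean curvature and conformal class of the boundary.

**(C)** [G, Theorem 1.4]. Suppose these boundary data are smooth for all $t\ge0$. If a flow that is smooth up to the boundary has a finite maximal time, then its curvature or the second fundamental form of the boundary is unbounded.

**(S)** Shi's local estimates [S], [H2, §13]. If $|\mathrm{Rm}|\le C_0$ on $B_{g(t-1)}(x,\delta)\times[t-1,t]$, and this ball is relatively compact in $M$, then $|\nabla^j\mathrm{Rm}|(x,t)\le C(n,j,\delta,C_0)$.

## 2. Reduction to $m=1$ and the basic equations

Put $\tilde g=g/\xi$ and $\tau=\int_0^t\xi^{-1}$. Since $\xi'=2p(1-\xi)$ and the Ricci tensor is scale invariant, the flow equation is equivalent to
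$$\partial_\tau\tilde g=\partial_tg-\xi'\tilde g=-2(\operatorname{Ric}_{\tilde g}+p\tilde g).$$
Moreover $\tilde g(0)=g_{-1}$ and $H(\tilde g)=p\kappa$, where
$$\kappa=\coth r_0+\frac{\sqrt\xi\,\rho}{p},\qquad \frac{d\kappa}{dt}=\frac{\sqrt\xi}{p}\Big(\rho'-p(1-\xi^{-1})\rho\Big)\ge0.$$
As $\xi\to1$ exponentially and $\tau-t$ is bounded, it suffices to prove the Theorem for $\tilde g(\tau)$. We rename it $g(t)$. From now on,
$$g(0)=g_{-1},\quad H(g)=p\kappa(t),\quad \kappa\in C^2,\quad\kappa(0)=\coth r_0,\quad \kappa'(0)=0,\quad \kappa'\ge0.\tag{3}$$
The function $\kappa$ is also nonconstant, which is used only in §4.

By (U), a solution is rotationally symmetric:
$$g=a(r,t)^2dr^2+b(r,t)^2g_{\mathbb S^p}.$$
Let $s=\int_0^ra\,dr$ be the distance from the centre, so that $\partial_s=a^{-1}\partial_r$. Time derivatives are always taken at fixed $r$. Define
$$h=\frac{b_s}{b},\qquad q=\frac1{b^2},\qquad u=h^2-1-q,\qquad v=\frac{b_{ss}}b-1,\qquad z=v-u.$$
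The sectional curvatures of tangential and radial planes are $-1-u$ and $-1-v$, and they determine the curvature tensor.

Near the centre, $b=s+O(s^3)$ is odd in $s$. Hence $u,v,z$ are smooth on $M$, and $z=0$ at the centre. Also $u=z=0$ at $t=0$, and $h=\kappa$ on $\partial M$.

The definitions give
$$q_s=-2hq,\qquad h_s=z-q,\qquad u_s=2hz,\tag{4}$$
and the flow equation reads
$$a_t=pv\,a,\qquad b_t=(z+pu)\,b.\tag{5}$$
In particular $(f_s)_t=(f_t)_s-pvf_s$ for radial functions $f$. Taking $f=\log b$, and then differentiating the definition of $u$, we get
$$h_t=z_s+ph(z-u),\qquad u_t=2hh_t+2q(z+pu).\tag{6}$$
On $\partial M$ these become
$$z_s=\kappa'+p\kappa(u-z),\qquad u_t=2\kappa\kappa'+2q(z+pu).\tag{7}$$

Write $\Box=\partial_t-\Delta$, where $\Delta f=f_{ss}+phf_s$ for radial $f$. From $z=h_s+q$ and (4)–(6),
$$
\begin{aligned}
z_t&=(h_t)_s-p(z+u)(z-q)-2q(z+pu),\\
(h_t)_s&=\Delta z+p(z-u)(z-q)-2ph^2z,\\
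\Delta u&=2hz_s+2z(z-q)+2ph^2z.
\end{aligned}
$$
Using (6) and $h^2=1+u+q$, we obtain, away from the centre,
$$\Box z=-2(p+2pu+nq)\,z,\qquad \Box u=4qz-2z^2-2p(1+u)u.\tag{8}$$

## 3. Curvature bounds

**Lemma 1.** *Every solution with data (3) satisfies*
$$0\le u\le\kappa(t)^2,\qquad 0\le z\le\max_{[0,t]}(\kappa^2+\kappa'),\qquad h\ge\sqrt{1+q}.$$

*Proof.* Work on a compact time interval $[0,T]$ on which the solution exists.

*Step 1: $z\ge0$ on $\overline M$ and $u\ge0$ on $\partial M$.* Choose
$$\Lambda>4p\sup_{\overline M\times[0,T]}|u|+2(p+2)\sup_{\partial M\times[0,T]}q,$$
and let $\theta=\varepsilon e^{\Lambda t}$ with $\varepsilon>0$. We claim that
$$z>-2\theta\ \text{ on }\overline M,\qquad u>-\theta\ \text{ on }\partial M.$$
This holds at $t=0$. At a first time of failure both weak inequalities hold, and there are three cases.

- If $u=-\theta$ on $\partial M$, then $u_t\le-\Lambda\theta$ there. But (7) gives $u_t\ge-2(p+2)q\theta>-\Lambda\theta$.
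- If $z=-2\theta$ on $\partial M$, then $z_s\le0$ there. But (7) gives $z_s\ge p\kappa\theta>0$.
- If $z=-2\theta$ at an interior point, then this point is not the centre, and $\Box z\le-2\Lambda\theta$ there. But (8) gives $\Box z\ge-8p|u|\theta>-2\Lambda\theta$.

Each case is impossible. Now let $\varepsilon\to0$.

*Step 2: $u\ge0$ on $\overline M$.* By (8) and Step 1,
$$\Box u\ge-2z^2-2p(1+u)u,$$
and by continuity this also holds at the centre. Suppose $u$ reaches a value $-\varepsilon\in(-1,0)$ for the first time. By Step 1 this happens at an interior point, where $\Box u\le0$.

At that point $z=0$. This is automatic at the centre, and elsewhere it follows from $0=u_s=2hz$ and $h^2=1+u+q>0$. Hence $\Box u\ge2p(1-\varepsilon)\varepsilon>0$, a contradiction.

*Step 3: the remaining bounds.* We now have $h^2\ge1+q$. Since $h>0$ near the centre, $h\ge\sqrt{1+q}$ everywhere. Thus $u_s=2hz\ge0$, and $u\le u|_{\partial M}\le\kappa^2$.

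By (8), a positive maximum of $z$ over $\overline M\times[0,t]$ can be attained only on $\partial M$. There $z_s\ge0$, so (7) gives $z\le u+\kappa'/(p\kappa)\le\kappa^2+\kappa'$. ∎

By (5) and Lemma 1,
$$0\le\partial_tg\le2pv\,g.\tag{9}$$
In particular $g(t)\ge g_{-1}$.

Lemma 1 bounds the curvature on finite time intervals, so the solution exists for all time. The routine details are in §5, which is independent of §4.

## 4. Convergence and completeness

Let $g$ be the solution on $[0,\infty)$, with $\kappa$ nonconstant.

**Lemma 2.**

(a) *For $r<r_0$ and all $t$, we have $s(r,t)\le \sinh r_0/(r_0-r)$.*

(b) *For $0<r\le r_0$, we have $s_t\ge p(h-\coth s)$.*

*Proof.* (a) By (5), $\partial_t\log(a/b)=(p-1)z\ge0$. So $a/b\ge1/\sinh r\ge1/\sinh r_0$. Since $h\ge1$,
$$\Big(-\frac1b\Big)_r=\frac{ah}b\ge\frac1{\sinh r_0}.$$
Integration over $[r,r_0]$ gives $b\le\sinh r_0/(r_0-r)$. Finally $s\le b$, because $b_s=hb\ge1$.

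(b) The Wronskian $W=b_s\sinh s-b\cosh s$ vanishes at the centre and satisfies $W_s=v\,b\sinh s$. Since $v\ge0$ and $b\sinh s$ increases with $s$,
$$h-\coth s=\frac{W}{b\sinh s}\le\int_0^sv\,ds=\frac{s_t}{p}.$$
The last equality is (5). ∎

Let $S(t)=s(r_0,t)\ge r_0$ be the radius of the ball. On the boundary, Lemma 2(b) gives
$$S'\ge p(\kappa-\coth S)\ge p\big(\kappa(t)-\kappa(0)\big).$$
As $\kappa$ is nondecreasing and nonconstant, there are $\mu\in(0,1]$ and $C$ such that
$$S(t)\ge\mu t-C\qquad\text{for all }t\ge0.\tag{10}$$
We can therefore fix $A>0$ so that
$$\psi=Ae^{-\mu t}\cosh s$$
satisfies $\psi>1$ on $\partial M$ for all $t\geq 0$. The function $\psi$ is smooth on $M\times[0,\infty)$.

**Lemma 3.** *Wherever $\psi<1$, we have*
$$v\le(2p+3)\frac{\psi}{(1-\psi)^2}.$$

*Proof.* Adding the equations (8) and using $u,z\ge0$ gives
$$\Box v=-2pv-2(z^2+2puz+pu^2)-2(n-2)qz\le-2pv-2v^2.\tag{11}$$
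By Lemma 2(b),
$$\Box\cosh s=(s_t-ph)\sinh s-\cosh s\ge-n\cosh s.$$
Both inequalities extend to the centre by continuity. Since $n+\mu\le n+1\le2p$, we obtain
$$\Box\psi\ge-2p\psi,\qquad|\nabla\psi|\le\psi.$$

For $0<x<1$, the function $F(x)=x/(1-x)^2$ satisfies
$$0<xF'=F+2(1-x)F^2\le F+2F^2,\qquad 0<x^2F''=(4+2x)F^2\le6F^2.$$
Hence, on $\{\psi<1\}$,
$$\Box F(\psi)=F'\,\Box\psi-F''|\nabla\psi|^2\ge-2pF-(4p+6)F^2.$$
So $\Phi=(2p+3)F(\psi)$ satisfies $\Box\Phi\ge-2p\Phi-2\Phi^2$.

The region $\{\psi<1\}$ does not meet $\partial M$. In it, $v-\Phi<0$ at $t=0$. On bounded time intervals, $v-\Phi\to-\infty$ as $\psi\to1$. If $v>\Phi$ somewhere, then for some $T$ the function $v-\Phi$ has a positive maximum over $\{\psi<1,\ t\le T\}$. At that point, by (11),
$$0\le\Box(v-\Phi)\le-2p(v-\Phi)-2(v^2-\Phi^2)<0,$$
a contradiction. ∎

**Convergence.** Let $K\subset M$ be compact. By Lemma 2(a), $\psi\le C_Ke^{-\mu t}$ on $K$. So Lemma 3 applies on $K$ for large $t$, and after enlarging $C_K$,
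$$0\le u\le v\le C_Ke^{-\mu t}\qquad\text{on }K\times[0,\infty).\tag{12}$$
By (9), $g(t)$ increases to a metric $g_\infty=a_\infty^2dr^2+b_\infty^2g_{\mathbb S^p}$, uniformly on $K$ and with error $O(e^{-\mu t})$.

Higher derivatives follow in the usual way. Since $g(t)\ge g_{-1}$, the $g(t)$-balls of a fixed small radius about points of $K$ stay in a fixed compact set $K'\subset M$. Thus (S) and (12) bound every $\nabla^j\mathrm{Rm}$ on compact sets, uniformly in $t$. For any tensor $E$ and small $\delta>0$, Taylor's formula along geodesics gives
$$\sup_K|\nabla E|\le C\Big(\delta^{-1}\sup_{K'}|E|+\delta\sup_{K'}|\nabla^2E|\Big).$$
Apply this successively to $E=\nabla^j(\operatorname{Ric}+pg)$, starting from (12) and taking $\delta$ exponentially small. All covariant derivatives of $\partial_tg$ then decay exponentially on compact sets. Integration in time, as in [H1, §§14, 17], gives exponential convergence in every $C^j(K)$.

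In particular $g_\infty$ is smooth, and by (12) it has constant curvature $-1$.

**Completeness.** Since $a_\infty\ge a(\cdot,t)$ for every $t$, (10) gives
$$\int_0^{r_0}a_\infty\,dr\ge\sup_tS(t)=\infty.$$
So the $g_\infty$-distance from the centre is a proper function on $M$, and $g_\infty$ is complete.

## 5. Global existence

Suppose first that $\kappa$ in (3) is smooth, and constant near $t=0$. Then $g\equiv g_{-1}$ is a smooth solution for a short time. Along its maximal smooth extension, Lemma 1 bounds the curvature on bounded time intervals. The second fundamental form $\kappa g^T$ is bounded there too. By (C), the solution exists for all time.

Because (C) is stated for smooth data, we treat $\kappa\in C^2$ by approximation. Extend $\kappa$ by the constant $\coth r_0$ for $t<0$, and mollify it with a nonnegative kernel supported in $[1/j,2/j]$. The resulting functions $\kappa_j$ are smooth, satisfy (3), are constant near $0$, and converge to $\kappa$. Since $\kappa'(0)=0$, they are bounded in $C^2([0,T])$ for every $T$.

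Let $g_j$ be the corresponding global solutions, and fix $T$. All bounds below are independent of $j$.

*Interior.* By Lemma 1 and (9), the curvature of $g_j$ is bounded on $[0,T]$, and $g_{-1}\le g_j\le Cg_{-1}$. Extend $g_j$ by $g_{-1}$ to negative times. Then (S) and integration in time bound $g_j$ in $C^\infty_{\rm loc}(M\times[0,T])$.

*Near the boundary.* Drop the index $j$ from $a,b,h,q,u,z$, and let $X^\ell=C^{\ell,\ell/2}([r_0/2,r_0]\times[0,T])$. By (5), $\partial_t\log(a/b^p)=-p(p-1)u$. Integrating in $t$, differentiating in $r$ and using (4), we get
$$b_r=ahb,\qquad a_r=pa\Big(ah-\coth r-2(p-1)\int_0^tahz\,dt\Big).\tag{13}$$
Also $z=h_r/a+q$, so (6) becomes
$$h_t-a^{-2}h_{rr}=f,\qquad f:=-a^{-3}a_rh_r-2hq+ph(z-u).\tag{14}$$
The initial value of $h$ is $\coth r$. Its Dirichlet data are bounded in $C^2([0,T])$: at $r_0$ they equal $\kappa_j$, and at $r_0/2$ the interior bounds apply. The compatibility conditions hold because $h$ is smooth.

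On this collar $a^{\pm1},b^{\pm1},h,u,z$ are bounded, and hence so is $h_r$. By (5) and (13), $a$ and $b$ are uniformly Lipschitz and $f$ is bounded. The $W^{2,1}_6$ estimate for (14) and the Sobolev embedding [LSU, Theorem IV.9.1 and Lemma II.3.3] now bound $h$ in $X^{3/2}$.

Suppose $h$ is bounded in $X^\ell$ and $a,b$ are bounded in $X^{\ell-1}$, as we have just shown for $\ell=3/2$. Then $u$ and $z$ are bounded in $X^{\ell-1}$. By (5) and (13), so are the first derivatives of $a$ and $b$, and hence so is $f$. Thus $a,b$ are bounded in $X^\ell$. For $\ell=3/2$ and $\ell=5/2$, the Schauder estimate for (14) [LSU, Theorem IV.5.2] also bounds $h$ in $X^{\ell+1}$. Taking $\ell=3/2,\,5/2,\,7/2$ in turn, we bound $a$ and $b$ in $X^{7/2}$.

By Arzelà–Ascoli, a subsequence of $g_j$ converges in parabolic $C^3$ on $\overline M\times[0,T]$ for every $T$, and smoothly in the interior. The limit is a solution on $[0,\infty)$ with data $\kappa$. By (U) it is unique, and it extends every short-time $C^3$ solution. Together with §§2 and 4, this proves the Theorem. ∎
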